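\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Loc}{\mathcal{L}}
\newcommand{\Bad}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Tr}{Tr}
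\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A short proof of dynamical delocalization\\ in disordered 2D Chern insulators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Panati, Rojas-Molina and Rossi states that a disordered 2D Chern insulator is dynamically delocalized somewhere on every path in the energy-disorder plane joining phases with different Chern numbers. We give a short proof of this theorem, including its transport bound and its statement on band edges. The proof rests on one finite matrix attached to a box. If this matrix is positive with high probability at large scales, then localization holds uniformly in nearby parameters and the Chern number is locally constant. If not, wave packets spread at a polynomial rate. Apart from textbook facts, the only result we import is the integrality of the Chern number.
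\end{abstract}

\section*{Introduction}

A Chern insulator is a two-dimensional crystal whose Hall conductivity is a non-zero integer, in natural units, when the Fermi energy lies in a spectral gap. The standard example is the Haldane model \cite{Ha}. This integer survives weak disorder and vanishes at strong disorder. One therefore expects localization to break down somewhere in between.

Bellissard, van Elst and Schulz-Baldes \cite{BES} and Aizenman and Graf \cite{AG} proved that the Chern number is an integer, constant on intervals of localized energies. Germinet, Klein and Schenker \cite{GKS07} used this mechanism to prove dynamical delocalization for random Landau Hamiltonians. Constancy under changes of the disorder was proved in \cite{RS,PLB}, assuming fractional moment bounds along the deformation; see also \cite{Sh,St}.

Panati, Rojas-Molina and Rossi \cite[Thms.~1.6 and 1.7]{PRR} treat general lattice Chern insulators, in a form that applies after the gap has closed. They obtain a delocalized point on every curve joining different phases, a lower bound on transport there, and localization at the band edge. Their argument combines H\"older continuity of the averaged Fermi projection in the disorder, a band edge analysis with periodic boundary conditions \cite{FK94}, and the characterization of localization in \cite{GK04}, which rests on the bootstrap multiscale analysis \cite{GK01}.

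The delicate point is uniformity. Localization at each point of a curve gives decay of the Fermi projection with constants depending on the point, whereas continuity of the Chern number needs a common bound. In \cite[Sec.~4]{PRR} this bound is obtained by maximizing over the curve. The maximizer depends on the lattice site, so that step is incomplete as written (see Remark~\ref{example}). It can be completed as in \cite{GKS09}, the closest earlier work. There, for Landau Hamiltonians, locally uniform decay is deduced from \cite{GK04} and the multiscale analysis, and the Hall conductance is shown to be constant on the components of the localization region.

Our purpose is to prove the whole theorem directly, without any of these tools. We call a box \emph{good} if
\[
 \norm{\chi_L\psi}^2<\eps^{-1}\norm{\chi_{2L}(H-E)\psi}^2+\eps\norm{\psi}^2
 \qquad\text{for all }\psi\ne0,
\]
where $\chi_L$ restricts to the box of radius $L$. This says that a finite matrix, polynomial in the energy and the disorder, is positive definite. The condition is therefore open in both parameters, and it fails on only $O(L^2)$ intervals of energy. It involves no boundary conditions, so it can be checked with the functional calculus of the infinite-volume operator. It also passes from scale $L$ to scale $15L$ by a few lines of algebra. Once decay is locally uniform, continuity of the Chern number is dominated convergence.

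Several ideas come from earlier work. The passage between scales is a fixed-energy multiscale step in the tradition of \cite{FS,Sp}, with a fixed ratio of scales as in \cite{FK96,GK01}. Passing from one energy to an interval through the size and complexity of the bad set follows \cite{MS,ETV,Ch}, and averaging over a distant site is in the spirit of \cite{SW}. That slow transport should start a multiscale analysis is the idea of \cite{GK04}. The event used at the band edges is that of \cite{FK94}, and the strong disorder estimate is from \cite{AM}. Our contribution is the notion of good box above and the short proofs it allows.

Section~\ref{setting} describes the model and states the results. Section~\ref{chern} treats the Chern character. Section~\ref{localization} relates good boxes to localization and transport, and Section~\ref{proofs} proves the theorems. The Appendix contains the short proofs of two classical estimates.

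\section{Setting and main results}\label{setting}

{\bf Notation:} We label the lattice by $\Z^2$ and work on $\ell^2(\Z^2;\C^n)$, with canonical basis $\delta_u$, $u\in\Z^2\times\{1,\dots,n\}$, and position operator $X=(X_1,X_2)$. We write $\langle x\rangle=(1+|x|^2)^{1/2}$. For an operator $A$, $A(x,y)$ is the $n\times n$ block between the sites $x$ and $y$. We set $\La_L(x)=\{y:|y-x|_\infty\le L\}$ and $\La_L=\La_L(0)$. The projections onto $\La_L$ and onto the site $y$ are $\chi_L$ and $\Pi_y$; thus $\chi_0=\Pi_0$. Constants $C,c>0$ may change from line to line. They never depend on the length scale, on time, or on the realization of the disorder.

\subsection{Ergodic setting}

Let $H=H_{\la,\omega}=H_0+\la V_\omega$ with $\la\ge0$ and $H_0$ bounded and self-adjoint. The hypotheses are those of \cite{PRR}.
\begin{enumerate}[label=$(\mathrm{P}_{\arabic*})$]
\item For some $B\in\R$, $H_0$ commutes with the magnetic translations
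$(T_x\psi)(y)=\eu^{-\iu B(x_2y_1-x_1y_2)}\psi(y-x)$.
\item For some integer $r\ge1$, $H_0(x,y)=0$ whenever $|x-y|_\infty>r$.
\item $\sigma(H_0)$ consists of disjoint bands $[\alpha_i,\beta_i]$, $i=1,\dots,N$, listed in increasing order.
\item $V_\omega\delta_u=\omega_u\delta_u$, where the $\omega_u$ are i.i.d.\ with law $\rho$ supported in $[-a,b]$, with $a,b\ge0$ and $a+b>0$.
\end{enumerate}
\begin{enumerate}[label=$(\mathrm{R}_{\arabic*})$]
\item For some $\tau\in(0,1]$, $\rho(J)\le C|J|^\tau$ for every interval $J$.
\item For some $\beta>2$, $\rho([-a,-a+t])+\rho([b-t,b])\le Ct^\beta$ for small $t>0$.
\end{enumerate}
We assume $(\mathrm P_1)$--$(\mathrm P_4)$ and $(\mathrm R_1)$ throughout, and $(\mathrm R_2)$ only where stated. By $(\mathrm P_1)$ and $(\mathrm P_4)$, $H$ is an ergodic covariant family. Put $\beta_0=-\infty$, $\alpha_{N+1}=+\infty$ and
\[
 \G_i(\la)=(\beta_i+b\la,\ \alpha_{i+1}-a\la),\qquad i=0,\dots,N .
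\]
These intervals, which may be empty, contain no spectrum of $H$, because
\begin{equation}\label{inclusion}
 w_-\le W\le w_+\quad\Longrightarrow\quad\sigma(H_0+W)\subset\sigma(H_0)+[w_-,w_+].
\end{equation}

Let $H^{(R)}$ be the restriction of $\chi_RH\chi_R$ to $\La_R$, and let $\E_y$ be the average over the $n$ variables at the site $y$, the others being fixed. For $\la>0$ we have the spectral averaging and Wegner estimates (Lemma~\ref{averaging}):
\begin{align}
 \E_y\Tr\Pi_y\one_J(H)&\le C(|J|/\la)^\tau\quad\text{for every interval }J,\label{sa}\\
 \mathbb P\bigl(\dist(E,\sigma(H^{(R)}))\le\eta\bigr)&\le C|\La_R|(\eta/\la)^\tau.\label{wegner}
\end{align}

\subsection{Main results}

Write $P_{E,\la}=\one_{(-\infty,E]}(H_{\la,\omega})$. The \emph{Chern character} of a projection $P$ is
\[
 C(P)=\lim_{L\to\infty}\frac{2\pi\iu}{|\La_L|}\Tr\bigl(\chi_LP[[X_1,P],[X_2,P]]P\chi_L\bigr).
\]
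For $E\in\G_i(0)$, the number $C(P_{E,0})$ depends only on $i$ (Corollary~\ref{gaps}). We call it $\Ch_i$.

\begin{dfn}
We say that \emph{dynamical localization} (DL) holds at $(E,\la)$ if, for some $\delta,C,\mu>0$ and $\zeta\in(0,1]$,
\begin{equation}\label{DL}
 \E\Bigl[\sup_{|E'-E|<\delta}\norm{P_{E',\la}(0,y)}\Bigr]\le C\eu^{-\mu|y|^\zeta}\qquad\text{for all }y\in\Z^2 .
\end{equation}
Otherwise \emph{dynamical delocalization} (DD) holds there. The point $(E,\la)$ is \emph{uniformly localized} if \eqref{DL} holds, with the same constants, for all $\la'\ge0$ near $\la$ in place of $\la$.
\end{dfn}

By covariance, this notion of DL is that of \cite[Def.~1.2]{PRR}. Transport is measured, for $p>0$ and $0\le g\in C_c^\infty(\R)$, by
\[
 \M_\la(p,g,T)=\frac2T\int_0^\infty\eu^{-2t/T}m(t)\,\di t,\qquad
 m(t)=\E\norm{\langle X\rangle^{p/2}\eu^{-\iu tH}g(H)\chi_0}^2 .
\]
We say that \emph{the transport bound} holds at $(E,\la)$ if, for all $p>0$ and all such $g$ equal to $1$ near $E$, there is $c>0$ with
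\begin{equation}\label{transport}
 \M_\la(p,g,T)\ge c\,(1+T)^{\nu(p)}\quad\text{for all }T>0,\qquad
 \nu(p)=\max\Bigl\{0,\frac{\tau p-7\tau-24}{2+\tau}\Bigr\}.
\end{equation}

For $E\in\G_i(0)$ with $1\le i\le N-1$, the spectrum can first reach $E$ at
$\la_0(E)=\min\{(E-\beta_i)/b,\ (\alpha_{i+1}-E)/a\}$, where $1/0=\infty$. The \emph{strong disorder threshold} is
\begin{equation}\label{threshold}
 \la_\rho=\inf_{0<s<\tau}\Bigl[K_s\sup_u\sum_{v\ne u}|\langle\delta_u,H_0\delta_v\rangle|^s\Bigr]^{1/s},
 \qquad K_s=\sup_{w\in\R}\int\frac{\rho(\di t)}{|t-w|^s},
\end{equation}
where $K_s<\infty$ by $(\mathrm R_1)$.

\begin{thm}[DD in the disorder parameter]\label{disorder}
Let $E\in\G_i(0)$ with $1\le i\le N-1$, and assume $\Ch_i\ne0$.
\begin{enumerate}
\item There is $\la^*\in[\la_0(E),\la_\rho]$ such that DD and the transport bound hold at $(E,\la^*)$.
\item If $(\mathrm R_2)$ holds, then DL holds at $(E,\la_0(E))$, and so $\la^*>\la_0(E)$.
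\end{enumerate}
\end{thm}

\begin{thm}[DD on curves]\label{curve}
Let $t\mapsto(E(t),\la(t))$ be a continuous map from $[0,1]$ to $\R\times(0,\infty)$, with $E(0)\in\G_i(\la(0))$. Assume either that $\la(1)>\la_\rho$ and $\Ch_i\ne0$, or that $E(1)\in\G_j(\la(1))$ with $\Ch_j\ne\Ch_i$. Then DD and the transport bound hold at $(E(t^*),\la(t^*))$ for some $t^*\in(0,1)$.
\end{thm}

Both theorems apply to the Haldane model, in a gapped topological phase, with an Anderson potential. They rest on the following alternative.

\begin{thm}\label{dichotomy}
Every $(E,\la)\in\R\times(0,\infty)$ is either uniformly localized, or satisfies both DD and the transport bound.
\end{thm}

\begin{rmk}
Theorems~\ref{disorder} and \ref{curve} contain \cite[Thms.~1.6 and 1.7]{PRR}.
\begin{enumerate}[label=(\alph*)]
\item The transport bound there is $\M_\la\ge cT^{\tau p/4-\kappa}$ for $\kappa>3\tau+6$. Since $\tau p/4-3\tau-6\le\nu(p)$, it follows from \eqref{transport} for $T\ge1$, and for all $T>0$ if its exponent is non-negative. With a negative exponent it can only be meant away from $T=0$.
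\item Part (2) is stated there for $B\in2\pi\mathbb Q$ and with one energy of the gap excluded. We need neither restriction.
\item The threshold there is \eqref{threshold} with $K_s$ replaced by an upper bound. By Theorem~\ref{dichotomy}, our proofs apply to any threshold above which DL holds at all energies.
\end{enumerate}
\end{rmk}

\section{Quantization and continuity of the Chern character}\label{chern}

With $P=P_{E,\la}$, the average $2\pi\iu\,\E\Tr(\chi_0P[[X_1,P],[X_2,P]]P\chi_0)$, written in terms of kernels, is
\begin{equation}\label{series}
 \Ch(E,\la)=2\pi\iu\sum_{x,y\in\Z^2}(x_1y_2-x_2y_1)\,\E\Tr\bigl(P(0,x)P(x,y)P(y,0)\bigr).
\end{equation}
We use the following classical theorem \cite{BES,AG}. For the matrix-valued version see \cite[Thm.~2]{PLB} and \cite[Sec.~6.5]{PS}, where weaker decay suffices.

\begin{thm}[Quantization]\label{integer}
If $\E\norm{P_{E,\la}(0,y)}$ decays faster than every power of $|y|$, then $\Ch(E,\la)\in\Z$.
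\end{thm}

Let $\Loc\subset\R\times[0,\infty)$ be the set of uniformly localized points, with those of $\sigma(H_0)\times\{0\}$ removed.

\begin{prop}\label{constant}
The function $\Ch$ is constant on every connected subset of $\Loc$.
\end{prop}

\begin{proof}
By Theorem~\ref{integer} it suffices to prove continuity at each $(E,\la)\in\Loc$. All blocks of $P$ have norm at most $1$. So, by Cauchy--Schwarz, the $(x,y)$ term of the sum in \eqref{series} is bounded by
\[
 n|x||y|\,\bigl(\E\norm{P(0,x)}\bigr)^{1/2}\bigl(\E\norm{P(0,y)}\bigr)^{1/2}.
\]
Near $(E,\la)$ this is dominated by a fixed summable function. It remains to see that each term is continuous at $(E,\la)$.

Almost surely $E$ is not an eigenvalue of $H_{\la,\omega}$; for $\la>0$ this is \eqref{sa} with $J=\{E\}$. As $(E',\la')\to(E,\la)$, the operators $H_{\la',\omega}-E'$ converge in norm. Hence $P_{E',\la'}\to P_{E,\la}$ strongly, almost surely \cite[Thm.~VIII.24]{ReSi}. Bounded convergence concludes the proof.
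\end{proof}

The next lemma shows that the decay of $P_{E,\la}$ depends only on the spectrum near $E$. Suprema over $F$ are taken over Borel functions.

\begin{lemma}\label{step}
Let $I=[E-\delta,E+\delta]$. Uniformly for $\la$ in a bounded set,
\[
 \sup_{|E'-E|<\delta}\norm{P_{E',\la}(0,y)}\le C\eu^{-c|y|}+\sup_{|F|\le\one_I}\norm{F(H)(0,y)} .
\]
\end{lemma}

\begin{proof}
Let $[-M,M]$ contain $I$ and $\sigma(H)$. Let $\phi$ be the Bernstein polynomial of degree $d$ of $\one_{(-\infty,E]}$ on $[-M,M]$. It takes values in $[0,1]$ there. By Hoeffding's inequality it differs from $\one_{(-\infty,E]}$ by at most $\eu^{-cd}$ on $[-M,M]\setminus I$. Thus, on $[-M,M]$,
\[
 \one_{(-\infty,E']}=\phi+F+O(\eu^{-cd})\qquad\text{with }|F|\le\one_I .
\]
Take $d$ maximal with $dr<|y|_\infty$. Then $\phi(H)(0,y)=0$ by $(\mathrm P_2)$.
\end{proof}

\begin{crl}\label{gaps}
The set $\{(E,\la):\la\ge0,\ E\in\G_i(\la)\}$ lies in $\Loc$, and $\Ch=\Ch_i$ on it.
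\end{crl}

\begin{proof}
At such a point, a small interval $I$ is free of spectrum for all nearby $\la$. So the last term in Lemma~\ref{step} vanishes, and the point lies in $\Loc$. The set is convex, so $\Ch$ is constant on it. At $\la=0$, every site contributes equally to the trace defining $C(P_{E,0})$, by $(\mathrm P_1)$. Hence $\Ch(E,0)=C(P_{E,0})$.
\end{proof}

\begin{rmk}\label{example}
Decay at each parameter and continuity of the kernel do not by themselves make the Chern number constant. For $0\le s\le1$, take the negative spectral projection of the Bloch Hamiltonian
\[
 s\sin k_1\,\sigma_1+s\sin k_2\,\sigma_2+(2-s-\cos k_1-\cos k_2)\,\sigma_3,
\]
where $\sigma_j$ are the Pauli matrices. For $s>0$ there is a gap, and the Chern number is $\pm1$. For $s=0$ the projection is independent of $k\neq0$, and the Chern number is $0$. Yet the kernel decays exponentially for every $s$, and each of its entries is continuous in $s$.
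\end{rmk}

\section{Good boxes and dynamical localization}\label{localization}

In this section $\la>0$, $0<\eps<1$, and $L\ge2r$ is an integer.

\begin{dfn}
The box $\La_L$ is \emph{$\eps$-good} at $(E,\la)$ if
\begin{equation}\label{good}
 \norm{\chi_L\psi}^2<\eps^{-1}\norm{\chi_{2L}(H-E)\psi}^2+\eps\norm{\psi}^2\qquad\text{for all }\psi\ne0 .
\end{equation}
The same definition applies to $\La_L(x)$. We write $q_{E,\la}(L,\eps)$ for the probability that the box is not $\eps$-good. By covariance it does not depend on $x$.
\end{dfn}

The first two norms in \eqref{good} involve only $\chi_{3L}\psi$. So \eqref{good} says that the finite matrix
\begin{equation}\label{Q}
 Q(E)=\eps^{-1}(H-E)\chi_{2L}(H-E)+\eps\chi_{3L}-\chi_L
\end{equation}
is positive definite on the range of $\chi_{3L}$. This matrix depends only on the potential in $\La_{2L}$.

Fix $\theta=16/\tau+1$ and $q_0=10^{-12}$. The alternative in Theorem~\ref{dichotomy} is decided by the condition
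\begin{equation}\label{criterion}
 \liminf_{L\to\infty}q_{E,\la}(L,L^{-\theta})<q_0 .\tag{$*$}
\end{equation}

We will use the identity
\begin{equation}\label{identity}
 (H^{(R)}-E)\chi_R\psi=\chi_R(H-E)\psi-\chi_RH_0(\chi_{R+r}-\chi_R)\psi
\end{equation}
and its consequence
\begin{equation}\label{boundary}
 \dist(E,\sigma(H^{(R)}))\,\norm{\chi_R\psi}\le\norm{\chi_R(H-E)\psi}+\norm{H_0}\norm{(\chi_{R+r}-\chi_R)\psi}.
\end{equation}

\subsection{Good boxes imply uniform localization}

The constants in the next two lemmas come from \eqref{sa} and \eqref{wegner}. They are uniform in the energy, and in $\la$ bounded away from zero.

\begin{lemma}\label{scale}
$q_{E,\la}(15L,\eps^{3/2})\le3\bigl(200\,q_{E,\la}(L,\eps)\bigr)^2+CL^2\eps^{\tau/8}$.
\end{lemma}

\begin{proof}
Let $R_1,\dots,R_4$ be $15L,20L,25L,30L$. For $j\le3$, consider the boxes $\La_L(x)$ with $x\in L\Z^2$ and $|x|_\infty=R_j$. There are at most $200$ of them. They cover $\La_{R_j+r}\setminus\La_{R_j}$, and $\La_{3L}(x)\subset\La_{R_{j+1}}$. Let $A_j$ be the event that all of them are $\eps$-good. The events $A_1,A_2,A_3$ depend on disjoint annuli, so they are independent.

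Put $K=2+400\norm{H_0}^2$ and $\Delta_j=\dist(E,\sigma(H^{(R_j)}))$. By independence and \eqref{wegner}, outside an event with the stated probability, two of the $A_j$ occur and $\Delta_j^2\ge2K\eps^{1/4}$ for $j=1,2,3$. We show that $\La_{15L}$ is then $\eps^{3/2}$-good.

Given $\psi\ne0$, write $a_j=\norm{\chi_{R_j}\psi}^2$ and $D=\norm{\chi_{30L}(H-E)\psi}^2$. If $A_j$ occurs, square \eqref{boundary} and bound the boundary term by the covering boxes:
\[
 \Delta_j^2a_j\le2D+400\norm{H_0}^2(\eps^{-1}D+\eps a_{j+1})\le K(\eps^{-1}D+\eps a_{j+1}).
\]
Hence $a_j\le\frac12(\eps^{-5/4}D+\eps^{3/4}a_{j+1})$. This holds for two values of $j$, and $a_1\le\dots\le a_4\le\norm\psi^2$. Therefore
\[
 a_1\le\tfrac12\eps^{-5/4}D+\tfrac14\eps^{-1/2}D+\tfrac14\eps^{3/2}\norm\psi^2<\eps^{-3/2}D+\eps^{3/2}\norm\psi^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{interval}
Let $I$ be a compact interval with $q_{E,\la}(L,\eps)\le\bar q$ for all $E\in I$. If $|y|_\infty>2L$, then
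\[
 \E\sup_{|F|\le\one_I}\norm{F(H)(0,y)}\le CL\bigl(\eps^{1/2}+(|I|\bar q)^{\tau/2}\bigr).
\]
\end{lemma}

\begin{proof}
Let $\Bad\subset I$ be the random set of energies at which $\La_L$ is not $\eps$-good. For $|F|\le\one_I$, splitting $F$ over $I\setminus\Bad$ and $\Bad$ gives
\[
 \norm{F(H)(0,y)}\le\bigl(\Tr\chi_0\one_{I\setminus\Bad}(H)\bigr)^{1/2}+\bigl(\Tr\Pi_y\one_{\Bad}(H)\bigr)^{1/2}.
\]

\emph{Good energies.} Partition $I\setminus\Bad$ into finitely many Borel sets $J$ of diameter at most $\eps$, and pick $E_J\in J$. Since $\Tr(Q(E_J)\one_J(H))\ge0$,
\[
 \Tr\chi_0\one_J(H)\le\eps^{-1}\Tr\chi_{2L}(H-E_J)^2\one_J(H)+\eps\Tr\chi_{3L}\one_J(H)\le2\eps\Tr\chi_{3L}\one_J(H).
\]
Summing over $J$ gives $\Tr\chi_0\one_{I\setminus\Bad}(H)\le2\eps\Tr\chi_{3L}\le CL^2\eps$.

\emph{Bad energies.} Unless $\Bad=I$, the polynomial $\det Q(E)$ is non-zero, of degree at most $CL^2$. It vanishes at every boundary point of the set where $Q(E)$ is positive definite. So $\Bad$ is a union of at most $CL^2$ intervals, some of which may be points. Moreover $\Bad$ does not depend on the potential at $y$, and $\E|\Bad|\le|I|\bar q$ by Fubini. Applying \eqref{sa} to each interval, and then Jensen's inequality,
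\[
 \E\Tr\Pi_y\one_\Bad(H)\le CL^2\,\E|\Bad|^\tau\le CL^2(|I|\bar q)^\tau .\qedhere
\]
\end{proof}

\begin{prop}\label{uniform}
If \eqref{criterion} holds at $(E,\la)$, then $(E,\la)$ is uniformly localized.
\end{prop}

\begin{proof}
We work in a fixed compact neighborhood of $(E,\la)$ in $\R\times(0,\infty)$. Set
\[
 L_k=15^kL_0,\qquad\eps_k=L_0^{-\theta(3/2)^k},\qquad q_k=q_0^{(3/2)^k}.
\]
The choice of $q_0$ gives $3(200q_k)^2\le\frac12q_{k+1}$. Put $z=L_0^{-2-\tau/8}q_0^{-3/2}$. Since $(3/2)^k\ge1+k/2$, for large $L_0$ and all $k\ge0$ we have
\[
 \frac{CL_k^2\eps_k^{\tau/8}}{q_{k+1}}=CL_0^2\,225^kz^{(3/2)^k}\le CL_0^2z\,(225\sqrt z)^k\le\frac12 .
\]
By \eqref{criterion} we can fix such an $L_0$ with $q_{E,\la}(L_0,\eps_0)<q_0$.

Positive definiteness of \eqref{Q} is an open condition on the parameters. By Fatou's lemma, $q_{E',\la'}(L_0,\eps_0)$ is thus upper semicontinuous in $(E',\la')$. It stays below $q_0$ for $|E'-E|,|\la'-\la|\le\delta$, with some $\delta>0$. On this square, Lemma~\ref{scale} and induction give $q_{E',\la'}(L_k,\eps_k)\le q_k$ for all $k$.

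For $|y|_\infty>2L_0$, take the largest $k$ with $2L_k<|y|_\infty$. Then $(3/2)^k\ge c|y|^\zeta$, where $\zeta=\log(3/2)/\log15$. Lemma~\ref{interval} at scale $L_k$ and Lemma~\ref{step} yield \eqref{DL}, uniformly for $|\la'-\la|\le\delta$.
\end{proof}

\subsection{Bad boxes imply transport}

Fix $f\in C_c^\infty((-1,1))$ with $0\le f\le1$ and $f=1$ near $0$. For $0<\eta<1$ put
\[
 f_\eta(s)=f\Bigl(\frac{s-E}\eta\Bigr),\qquad h_\eta(s)=\frac{1-f_\eta(s)}{s-E},\qquad
 Z=\norm{(1-\chi_{3L/2})h_\eta(H)\chi_L}.
\]
By scaling, $\norm{h_\eta^{(\ell)}}_\infty\le C_\ell\,\eta^{-\ell-1}$ for $\ell\ge0$.

Jackson's theorem \cite[Ch.~7]{DL} says that, on a compact interval, a $C^\ell$ function $F$ lies within $C_\ell\norm{F^{(\ell)}}_\infty d^{-\ell}$ of a polynomial of degree $d\ge\ell$. Taking $d=\lfloor L/2r\rfloor$ and using $(\mathrm P_2)$, we get for large $L$
\begin{equation}\label{jackson}
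 \norm{(1-\chi_{3L/2})F(H)\chi_L}\le C_\ell\norm{F^{(\ell)}}_\infty L^{-\ell}.
\end{equation}

\begin{lemma}\label{parametrix}
Suppose that $\dist(E,\sigma(H))\ge\eta$, or that $\dist(E,\sigma(H^{(2L)}))\ge2\eta$. Then, for all $\psi$,
\[
 \norm{\chi_L\psi}^2\le C\eta^{-2}\bigl(\norm{\chi_{2L}(H-E)\psi}^2+Z^2\norm\psi^2\bigr).
\]
\end{lemma}

\begin{proof}
Apply $1=f_\eta(H)+h_\eta(H)(H-E)$ to $\chi_{2L}\psi$, and write
$(H-E)\chi_{2L}\psi=\chi_{2L}(H-E)\psi+[H_0,\chi_{2L}]\psi$. The last vector vanishes on $\La_{3L/2}$. Hence
\[
 \norm{\chi_L\psi}\le C\eta^{-1}\norm{\chi_{2L}(H-E)\psi}+\bigl(\norm{f_\eta(H)\chi_L}+CZ\bigr)\norm\psi .
\]
It remains to show $\norm{f_\eta(H)\chi_L}\le CZ/\eta$. In the first case $f_\eta(H)=0$.

In the second case, let $v=f_\eta(H)\chi_L\varphi$ with $\norm\varphi=1$. The support of $f_\eta$ gives $\norm{(H-E)v}\le\eta\norm v$. Also, by $(\mathrm P_2)$,
\[
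 (1-\chi_{2L})v=-(1-\chi_{2L})(H-E)(1-\chi_{3L/2})h_\eta(H)\chi_L\varphi,
\]
which has norm at most $CZ$. Now \eqref{boundary} gives $2\eta\norm{\chi_{2L}v}\le\eta\norm v+CZ$. Thus $\norm v\le\frac12\norm v+CZ/\eta$, as required.
\end{proof}

\begin{prop}\label{spread}
If \eqref{criterion} fails at $(E,\la)$, then the transport bound and DD hold there.
\end{prop}

\begin{proof}
Fix $p$ and $g$, and write $U_t=\eu^{-\iu tH}g(H)$ and $\M=\M_\la(p,g,T)$. For large $T$ set
\[
 \gamma=2/\tau+1,\qquad L=\lfloor T^{1/\gamma}\rfloor,\qquad\eta=L^{1/2-\gamma}.
\]
Then $\eta T\ge L^{1/2}$ and $L^2\eta^\tau=L^{-\tau/2}$. Below, $O(L^{-\infty})$ is a deterministic error smaller than every power of $L$.

\emph{Step 1: the moments control $Z$.} Write $f(s)=\int\hat f(t)\eu^{-\iu ts}\di t$. Since $f(0)=1$ and $1-\eu^{-\iu ts}=\iu s\int_0^t\eu^{-\iu t's}\di t'$, we have
\[
 h_\eta(s)=\int_\R w(\eta t)\,\eu^{-\iu t(s-E)}\,\di t,\qquad
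 w(t)=\begin{cases}\iu\int_t^\infty\hat f&t>0,\\ -\iu\int_{-\infty}^t\hat f&t<0.\end{cases}
\]
The function $w$ is bounded and rapidly decreasing. For small $\eta$, the function $h_\eta(1-g)$ equals $(1-g(s))/(s-E)$. This is smooth and independent of $\eta$, so by \eqref{jackson} it contributes $O(L^{-\infty})$ to $Z$. In $h_\eta(H)g(H)$, the times $|t|>T$ contribute $O(L^{-\infty})$, because $\eta T\ge L^{1/2}$. Therefore
\[
 Z\le C\int_{-T}^TZ_t\,\di t+O(L^{-\infty}),\qquad Z_t=\norm{(1-\chi_{3L/2})U_t\chi_L}.
\]
Bound $Z_t$ by the Hilbert--Schmidt norm, and use covariance and $U_{-t}=U_t^*$:
\[
 \E Z_t^2\le n|\La_L|\sum_{|x|_\infty>L/2}\E\norm{U_{|t|}(x,0)}^2\le CL^{2-p}\,m(|t|).
\]
Since $\int_0^Tm(t)\,\di t\le CT\M$, Cauchy--Schwarz gives $\E Z^2\le CT^2L^{2-p}\M+O(L^{-\infty})$.

\emph{Step 2: the transport bound.} By \eqref{wegner}, the second hypothesis of Lemma~\ref{parametrix} holds with probability at least $1-CL^{-\tau/2}$. We have $\eta^{-1}\le T\le CL^\gamma$ and $2\gamma<\theta$. So, on that event, $\La_L$ is $L^{-\theta}$-good as soon as $CT^2Z^2<L^{-\theta}$. By Markov's inequality,
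\[
 q_{E,\la}(L,L^{-\theta})\le CL^{\theta+4\gamma+2-p}\M+o(1)=CL^{24/\tau+7-p}\M+o(1).
\]
As \eqref{criterion} fails, the left side exceeds $q_0/2$ for all large $L$. Hence, for all large $T$,
\[
 \M\ge cL^{p-7-24/\tau}\ge c'\,T^{(\tau p-7\tau-24)/(2+\tau)}.
\]
In particular $g(H)\chi_0$ is not almost surely zero. So $\M\ge\E\norm{g(H)\chi_0}^2>0$ for every $T>0$. The two bounds together give \eqref{transport}.

\emph{Step 3: DD.} Suppose that \eqref{DL} holds, and take $g$ equal to $1$ near $E$ and supported in $(E-\delta,E+\delta)$. Then
\[
 U_t=-\int\frac{\di}{\di s}\bigl(\eu^{-\iu ts}g(s)\bigr)P_{s,\la}\,\di s,
\]
so $\E\norm{U_t(x,0)}\le C(1+t)\eu^{-\mu|x|^\zeta}$ for $t\ge0$. Since $\norm{U_t}\le\norm g_\infty$, we get $m(t)\le C_p(1+t)$. Thus $\M\le C_p(1+T)$ for every $p$. This contradicts \eqref{transport} once $\nu(p)>1$.
\end{proof}

\subsection{Strong disorder and band edges}

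\begin{prop}\label{regimes}
Condition \eqref{criterion} holds at $(E,\la)$ in each of the following cases:
\begin{enumerate}
\item $\la>\la_\rho$ and $E\in\R$;
\item $(\mathrm R_2)$ holds, $\la>0$, and $\beta_i+b\la\le E\le\alpha_{i+1}-a\la$ for some $i$.
\end{enumerate}
\end{prop}

\begin{proof}
In both cases we show that $\La_L$ is $L^{-\theta}$-good with probability tending to $1$.

1. Let $G=(H^{(2L)}-E)^{-1}$, extended by zero. By \eqref{identity},
\[
 \norm{\chi_L\psi}\le\norm G\norm{\chi_{2L}(H-E)\psi}+\norm{H_0}\norm{\chi_LG(1-\chi_{3L/2})}\norm\psi .
\]
With probability tending to $1$, $\norm G\le L^{3/\tau}$ by \eqref{wegner}, and $\norm{\chi_LG(1-\chi_{3L/2})}\le\eu^{-cL}$ by Lemma~\ref{AM} and Markov's inequality. Since $6/\tau<\theta$, squaring gives \eqref{good} with $\eps=L^{-\theta}$ for large $L$.

2. Choose $s\in(2/\beta,1)$. By $(\mathrm R_2)$, with probability at least $1-CL^{2-s\beta}$, all the variables in $\La_{2L}$ lie in $[-a+L^{-s},b-L^{-s}]$. Goodness does not depend on the other variables, so we may set them equal to $(b-a)/2$. Then \eqref{inclusion} gives $\dist(E,\sigma(H))\ge\eta$ with $\eta=\la L^{-s}$. By \eqref{jackson}, $Z\le C_\ell\,\eta^{-\ell-1}L^{-\ell}$ for every $\ell$, so $Z=O(L^{-\infty})$. Lemma~\ref{parametrix} now gives \eqref{good} with $\eps=L^{-\theta}$ for large $L$.
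\end{proof}

\section{Proofs of Theorems \ref{disorder}, \ref{curve} and \ref{dichotomy}}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{dichotomy}]
Apply Proposition~\ref{uniform} if \eqref{criterion} holds, and Proposition~\ref{spread} if it fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{curve}]
For $\la>\la_\rho$, the line $\R\times\{\la\}$ lies in $\Loc$, by Propositions~\ref{regimes} and \ref{uniform}. Since $P_{E,\la}=0$ for $E$ below the spectrum, Proposition~\ref{constant} gives $\Ch=0$ on this line. With Corollary~\ref{gaps}, we see that both ends of the curve lie in $\Loc$ and carry different values of $\Ch$. By Proposition~\ref{constant}, the curve leaves $\Loc$ at some $t^*\in(0,1)$. Theorem~\ref{dichotomy} gives DD and the transport bound at that point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{disorder}]
Apply Theorem~\ref{curve} to a vertical segment from $(E,\la_-)$ to $(E,\la_+)$, where $0<\la_-<\la_0(E)$ and $\la_+>\la_\rho$. We obtain $\la^*$ such that DD and the transport bound hold at $(E,\la^*)$. The points $(E,\la)$ with $\la<\la_0(E)$ or $\la>\la_\rho$ lie in $\Loc$, so $\la^*\in[\la_0(E),\la_\rho]$. Under $(\mathrm R_2)$, Propositions~\ref{regimes} and \ref{uniform} give DL at $(E,\la_0(E))$, which proves part (2).
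\end{proof}

\appendix
\section{Two classical estimates}

For a finite set $S\subset\Z^2\times\{1,\dots,n\}$, let $H_S$ be the restriction of $H$ to $S$. The first estimate is standard spectral averaging; see e.g.\ \cite{Kr}.

\begin{lemma}\label{averaging}
Let $\la>0$, and let $A=H$, or $A=H_S$ with $u\in S$. For every interval $J$,
\[
 \int\langle\delta_u,\one_J(A)\delta_u\rangle\,\rho(\di\omega_u)\le C(|J|/\la)^\tau .
\]
\end{lemma}

\begin{proof}
We may assume $0<|J|<\infty$. Take $z$ with real part in $J$ and $\im z=|J|$, so that $\one_J(s)\le2|J|\im(s-z)^{-1}$. By the Schur complement formula,
$\langle\delta_u,(A-z)^{-1}\delta_u\rangle=(\la\omega_u-w)^{-1}$, where $w$ does not depend on $\omega_u$ and $\im w\ge|J|$. Cut $\R$ into intervals of length $\im w/\la$ and use $(\mathrm R_1)$:
\[
 \int\frac{\im w}{|\la t-w|^2}\,\rho(\di t)\le\frac{C}{\im w}\Bigl(\frac{\im w}\la\Bigr)^\tau\sum_{k\ge0}\frac1{1+k^2}\le C\la^{-\tau}|J|^{\tau-1}.\qedhere
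\]
\end{proof}

Summing over $u$ gives \eqref{sa} and \eqref{wegner}. It also shows that $G_S=(H_S-E)^{-1}$ exists almost surely, for each real $E$. The second estimate is due to Aizenman and Molchanov \cite{AM}. We write $|u-v|_\infty$ for the distance between the sites of $u$ and $v$.

\begin{lemma}\label{AM}
If $\la>\la_\rho$, there are $s,\vartheta\in(0,1)$ such that, for all $E\in\R$, all finite $S$ and all $u,v\in S$,
\[
 \E|G_S(u,v)|^s\le K_s\la^{-s}\vartheta^{|u-v|_\infty/r}.
\]
\end{lemma}

\begin{proof}
By \eqref{threshold}, choose $s$ and $\vartheta$ with $K_s\la^{-s}\sum_{u'\ne u}|\langle\delta_u,H_0\delta_{u'}\rangle|^s\le\vartheta<1$ for all $u$. We have $G_S(u,u)=(\la\omega_u-w)^{-1}$, with $w$ real and independent of $\omega_u$. So the average of $|G_S(u,u)|^s$ over $\omega_u$ is at most $K_s\la^{-s}$, which settles the case $u=v$. For $u\ne v$,
\[
 G_S(u,v)=-G_S(u,u)\sum_{u'\in S\setminus\{u\}}\langle\delta_u,H_0\delta_{u'}\rangle\,G_{S\setminus\{u\}}(u',v).
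\]
The sum does not depend on $\omega_u$, and only terms with $|u'-u|_\infty\le r$ contribute. Take the $s$-th power, use its subadditivity, average over $\omega_u$ first, and conclude by induction on $|S|$.
\end{proof}

\end{document}
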